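# Cannon–Thurston maps for trees of relatively hyperbolic spaces: a counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mj and Pal proved that a vertex space of a relatively hyperbolic tree of relatively hyperbolic spaces admits a Cannon–Thurston map. We give a short proof that starts from slimness of triangles. It uses no ladders, retractions, nearest-point projections or partial electrocution. It also allows any peripheral structure on the total space whose members contain the peripheral sets of the given vertex space.

## 1. Introduction

### The theorem

A *pair* $(W,\mathcal H)$ is a geodesic space $(W,d)$ with a family $\mathcal H$ of disjoint, closed, rectifiably connected subsets, called *horospheres*.

The *cusped space* $(W^h,d^h)$ is obtained by attaching a *horoball* $H\times[0,\infty)$ along each $H=H\times\{0\}$. Vertical paths have their usual length, lengths in $H\times\{t\}$ are scaled by $2^{-t}$, and $d^h$ is the resulting path metric. The *coned-off space* $\widehat W$ is obtained by joining all points of each horosphere to a new cone point by edges of length $1/2$.

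The pair is *$\delta$-hyperbolic*, where $\delta\ge1$, if $W^h$ is geodesic with $\delta$-slim triangles. This is Gromov's form of strong relative hyperbolicity, the form in which [MP] defines Cannon–Thurston maps.

Let $(X,d)$ be a geodesic space and $P:X\to T$ a 1-Lipschitz map onto a simplicial tree. We assume the following, for fixed $\delta,K\ge 1$ and a fixed nondecreasing function $\eta$.

* **(T1)** Each vertex space $X_u=P^{-1}(u)$ is geodesic in its path metric $d_u$, and $d_u\le\eta(d)$ on $X_u$.
* **(T2)** Over the interior of an edge $e=[u,u']$, the space $X$ is a product $X_e\times(0,1)$. Each $\{z\}\times(0,1)$ extends to a path of length 1, called a *crossing*, from $f_{e,u}(z)\in X_u$ to $f_{e,u'}(z)\in X_{u'}$.
* **(T3)** The vertex and edge spaces form $\delta$-hyperbolic pairs $(X_u,\mathcal H_u)$ and $(X_e,\mathcal H_e)$.
* **(T4)** Each $f_{e,u}$ is *strictly type-preserving*: it maps each horosphere into a horosphere, and the preimage of a horosphere is empty or a horosphere.
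* **(T5)** Each $f_{e,u}$, and the induced map $\widehat X_e\to\widehat X_u$, is a $(K,K)$-quasi-isometric embedding.

These are the hypotheses of [MP], with uniform constants as there (for the common $\delta$, see [MP, §2.1]). No space is assumed to be locally compact.

**Theorem.** *Assume (T1)–(T5) and fix a vertex $v$. Suppose that $(X,\mathcal C)$ is a $\delta$-hyperbolic pair and that each member of $\mathcal H_v$ lies in a member of $\mathcal C$. Then the map $\iota:X_v^h\to X^h$, $(x,t)\mapsto(x,t)$, induced by inclusion extends continuously to*
$$X_v^h\cup\partial X_v^h\longrightarrow X^h\cup\partial X^h .$$

The main theorem of [MP] is the case where $\mathcal C$ consists of the maximal cone-subtrees of horospheres. These are the sets formed by gluing horospheres along the maps $f_{e,u}$, so each member of $\mathcal H_v$ lies in one of them.

### Previous results

Cannon and Thurston [CT] constructed the boundary map for fibres of closed hyperbolic 3-manifolds. Mitra [Mi] proved the theorem when there are no horospheres. Bowditch [Bo] treated punctured surface groups of bounded geometry, and Mj and Pal [MP] generalized both results. Kapovich and Sardar [KS] replaced the vertex space by a subtree of spaces, in both the absolute and relative settings. Halder and Sardar [HS] treat more general subspaces in the absolute setting.

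To my knowledge, all existing proofs of the theorems of [Mi] and [MP] follow Mitra's method. One flows a geodesic through the tree to build a *ladder*, and assembles nearest-point projections into a coarsely Lipschitz retraction onto it. The proof in [MP] also needs electric projections, hyperbolicity of a partially electrocuted space, and tracking results comparing quasigeodesics in several metrics.

### What is new

We replace that method by two observations. Fix $p\in X_v$.

1. **Escape.** Let $\gamma$ be any path in $X$ with the same ends as a geodesic of $X_v^h$. Each point of $X_v$ on the geodesic can reach $\gamma$ by moving steadily away from $v$ in the tree (Lemma 4).
2. **Counting.** For the points at distance about $r$ from $p$, one path $\gamma$ of length $O(r)$ suffices. Sorted by where they land on $\gamma$, these points fall into $O(r)$ classes. Each class is exponentially small as seen from $p$, so we can sum over $r$ (Proposition 5).

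The proof is self-contained. Sections 2 and 4 prove the background on relative hyperbolicity that it needs. Without horospheres, they reduce to the usual visual-metric inequality and the Morse lemma.

We recover the linear estimate of [MP]. We also allow members of $\mathcal C$ that contain several horospheres of $X_v$, or none, which the statement in [MP] does not cover. We do not reprove the subtree theorem of [KS].

Several ingredients are borrowed, though all are proved here. Lemma 2 combines the relative Rips condition (see [Si]) with Frink's chain argument [Fr]. The exponentially weighted sums follow the use of Floyd metrics by Karlsson [Ka] and Gerasimov [Ge]. Lemmas 3 and 6 are forms of Farb's bounded penetration [Fa] and Osin's bound on isolated components [Os]. The final continuity criterion is Mitra's [Mi], as is the remark that moving steadily away in the tree keeps one far from $p$.

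Constants in $O(\cdot)$ depend only on $\delta,K,\eta$. Logarithms are to base 2.

## 2. A chain inequality

Let $(W,\mathcal H)$ be a $\delta$-hyperbolic pair. The *depth* $t(z)$ of $z\in W^h$ is its second coordinate in a horoball, and is $0$ on $W$. Depth is 1-Lipschitz, so vertical rays are geodesic. A path of length $\ell$ with ends in $W$ has depth at most $\ell$. Pushing it down into $W$ gives
$$d^h\le d\le 2^{d^h}d^h\qquad\text{on }W.\tag{1}$$

**Lemma 1.** *Let $z$ be a point on a geodesic $\lambda=[x,y]$ of $W^h$.*

*(a) If $x,y$ lie in one horoball, then $z$ is within $2\delta$ of one of the vertical rays rising from $x$ and $y$, and $d^h(z,\{x,y\})\le t(z)+4\delta$.*

*(b) If $x,y\in W$, then $d^h(z,\lambda\cap W)\le t(z)+4\delta$.*

*Proof.* (a) At large depth the two rays are close to each other and far from $z$. Join them there to form a geodesic quadrilateral. It is $2\delta$-slim, so $z$ is within $2\delta$ of a point $z'$ on one of the rays. The distance from $z'$ to the origin of that ray is at most $t(z')\le t(z)+2\delta$.

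(b) If $z\notin W$, apply (a) to the closure of the component of $\lambda\setminus W$ containing $z$. ∎

For $x,y\in W$, let $\tau(x,y)$ be the set of points of $W$ that lie on some $W^h$-geodesic from $x$ to $y$. Put $\Delta=6\delta\,2^{6\delta}$ and $\theta=2^{-1/(2\Delta)}$. For $p\in W$ define
$$w_p(x,y)=\theta^{\,d(p,\,\tau(x,y))}.$$
The distance in the exponent is that of $W$, not of $W^h$.

An *$L$-chain* is a finite sequence in $W$ in which each *step* (pair of consecutive terms) has length at most $L$ or lies in one horosphere.

**Lemma 2.** *For any $p,x_0,\dots,x_k\in W$ with $k\ge1$,*
$$w_p(x_0,x_k)\le 2\sum_{i=1}^k w_p(x_{i-1},x_i).\tag{2}$$
*If $x_0,\dots,x_k$ is an $L$-chain, then*
$$w_p(x_0,x_k)\le C(\delta,L)\sum_{i=0}^k\theta^{\,d(p,x_i)}.\tag{3}$$

*Proof.* Let $x,y,z\in W$. A point $q\in\tau(x,z)$ is within $d^h$-distance $\delta$ of a point of $[x,y]\cup[y,z]$, which therefore has depth at most $\delta$. By Lemma 1(b) and (1), $d(q,\tau(x,y)\cup\tau(y,z))\le\Delta$. Hence
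$$w_p(x,z)\le\sqrt2\,\max\{w_p(x,y),w_p(y,z)\}.$$

We prove (2) by induction on $k$. Let $S$ be the sum in (2). Choose a step such that the terms before it, and the terms after it, each sum to at most $S/2$. This cuts the sequence into at most three pieces. The ends of each piece have $w_p\le S$: this is clear for the chosen step, and holds by induction for the other two. Two applications of the last display give $w_p(x_0,x_k)\le2S$.

For a step $(x,y)$ of an $L$-chain, Lemma 1(a) and (1) put $\tau(x,y)$ within a distance of $\{x,y\}$ bounded in terms of $\delta$ and $L$. So (2) implies (3). ∎

**Skeletons.** Let $\lambda$ be a geodesic of $W^h$ with ends in $W$. Cut it into unit segments, the last possibly shorter. List in order the first and last point of $W$ on each segment that meets $W$. Call this list the *skeleton* of $\lambda$.

Consecutive terms are within $d^h$-distance 1 or bound an excursion into a horoball. By (1), the skeleton is therefore a 2-chain joining the ends of $\lambda$, and every point of $\lambda\cap W$ is within distance 2 of it. Since $\lambda$ is geodesic, a subset of $W$ of diameter $s$ contains $O(s+1)$ terms of the skeleton.

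## 3. Proof of the theorem

Write $\tau_u,\tau_e,\tau_X$ for the sets $\tau$ in $X_u$, $X_e$ and $(X,\mathcal C)$. Hypotheses (T4) and (T5) enter only through the following relative Morse lemma, proved in Section 4.

**Lemma 3.** *For $f=f_{e,u}$ and $a,b\in X_e$, the sets $f(\tau_e(a,b))$ and $\tau_u(fa,fb)$ are at Hausdorff distance $O(1)$ in $X_u$.*

An *edge path* is a finite sequence of points of vertex spaces in which each step either is a crossing, or lies in some $X_u$ and has $d_u$-length at most 1.

Any $a,b\in X_v$ are joined by an edge path with $O(d(a,b)+1)$ steps. To see this, sample an $X$-geodesic at intervals of $1/2$. Move each sample by at most $1/2$ into a vertex space. Consecutive points are now less than 2 apart, so they lie over equal or adjacent vertices. In the adjacent case, a geodesic between them meets the midpoint of a crossing over the edge between those vertices. Insert the two ends of that crossing. Every other step now lies in some $X_u$ and has $d_u$-length at most $\eta(3)$, so it can be subdivided.

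Fix $p\in X_v$.

**Lemma 4 (escape).** *Let $\gamma$ be an edge path with $n\ge1$ steps and ends $a,b\in X_v$. Every $m\in\tau_v(a,b)$ can be joined to a term of $\gamma$ by a path in $X$ of length $O(n)$, all of whose points $x$ satisfy*
$$d(p,m)=O\big(d(p,x)+\log 2n\big).$$

*Proof.* Start with $v_0=v$, $\gamma_0=\gamma$ and $m_0=m$. At stage $j$ we have a subpath $\gamma_j$ of $\gamma$ with $n_j$ steps and ends $a_j,b_j\in X_{v_j}$, and a point $m_j\in\tau_{v_j}(a_j,b_j)$. If $n_j=0$, then $m_j$ is a term of $\gamma$ and we stop.

Otherwise, cut $\gamma_j$ into pieces at all its visits to $X_{v_j}$. Apply (2) in $X_{v_j}$ to these visits, with base point $m_j$. The left side is 1. So some piece, with $\ell_j\ge 1$ steps and ends $y,y'$, satisfies $w_{m_j}(y,y')\ge \ell_j/(2n_j)$. That is,
$$d_{v_j}\big(m_j,\tau_{v_j}(y,y')\big)\le2\Delta\log(2n_j/\ell_j).$$

* If $\ell_j=1$, then $d_{v_j}(y,y')\le 1$. Move to $m_{j+1}=y$ and stop.
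* If $\ell_j>1$, the piece begins by crossing an edge $[v_j,v_{j+1}]$. Since $T$ is a tree, it ends by crossing the same edge back. Delete these two steps to get $\gamma_{j+1}$. By Lemma 3, applied at both ends of the edge, $\tau_{v_j}(y,y')$ lies within $O(1)$ of $\tau_{v_{j+1}}(a_{j+1},b_{j+1})$. Use this to move to a point $m_{j+1}$ of the latter set.

In both cases, for a constant $C=O(1)$,
$$d(m_j,m_{j+1})\le C+2\Delta\log(n_j/\ell_j).$$
Since $n_{j+1}<\ell_j\le n_j$, there are at most $n$ moves, and the logarithms telescope to a total of at most $\log n$. Joining the $m_j$ by geodesics of $X$ thus gives a path of length $O(n)$.

The subpath $\gamma_{j+1}$ avoids $X_{v_j}$, so the sequence $v_0,v_1,\dots$ never backtracks. If a move starts at $m_j$, we therefore have $d(p,m_j)\ge d_T(v,v_j)=j$. Hence
$$d(p,m)\le d(p,m_j)+Cj+2\Delta\log n\le(C+1)\,d(p,m_j)+2\Delta\log n .$$
Every point of the path is within $C+2\Delta\log n$ of such an $m_j$. ∎

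**Proposition 5 (counting).** *There is $c=c(\delta,K,\eta)>0$ such that every geodesic $\lambda$ of $X_v^h$ with ends $a,b\in X_v$ satisfies*
$$d\big(p,\tau_X(a,b)\big)\ge c\,d(p,\lambda\cap X_v)-O(1).$$

*Proof.* Put $R=d(p,\lambda\cap X_v)$. Say that a term $m$ of the skeleton of $\lambda$ has *level* $r\in\mathbb N$ if $r-1\le d(p,m)<r$. All levels exceed $R$.

For each level $r$ that occurs, let $a_r,b_r$ be the first and last terms of that level. Then $d(a_r,b_r)<2r$, so we can fix an edge path $\gamma_r$ between them with $O(r)$ steps (and at least one). Every term $m$ of level $r$ lies in $\tau_v(a_r,b_r)$. By Lemma 4, $m$ is joined to a term $y$ of $\gamma_r$ by a path of length $O(r)$ whose distance from $p$ is at least $\varepsilon r-O(1)$. Here $\varepsilon>0$ depends only on $\delta,K,\eta$.

Give $m$ the *label* $(r,y)$. Then:

* There are $O(r)$ labels of level $r$.
* Two terms with the same label $(r,y)$ are joined, through $y$, by a 1-chain in $X$ with $O(r)$ points, all at distance at least $\varepsilon r-O(1)$ from $p$.

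Now travel from $a$ to $b$ as follows. From the current term of the skeleton, use such a chain to reach the *last* term with the same label. Unless this is the final term, take one step along the skeleton and repeat.

No label is used twice. Each horosphere of $X_v$ lies in a member of $\mathcal C$, so the whole journey is a 2-chain in $(X,\mathcal C)$. By (3),
$$\theta^{\,d(p,\tau_X(a,b))}\le\sum_{r>R}O(r^2)\,\theta^{\varepsilon r}=O\big(\theta^{\varepsilon R/2}\big).$$
Take $c=\varepsilon/2$. ∎

**Proof of the theorem.** The map $\iota$ is 1-Lipschitz. Preimages of bounded sets under $\iota$ are bounded. Indeed, if $\iota(x,t)$ is within $M$ of $p$, then $t\le M$ and $d^h(p,x)\le2M$, so (1) and (T1) bound $d_v(p,x)$.

Let $\lambda=[a,b]$ be any geodesic of $X_v^h$, and suppose that a geodesic $[\iota a,\iota b]$ of $X^h$ passes within $M$ of $p$. We claim that the distance from $p$ to $\lambda$ is bounded in terms of $M$.

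Cut $\lambda$ at its first and last points in $X_v$, if it has any. This gives at most three pieces, each of which lies in one horoball or has both ends in $X_v$. By slimness of quadrilaterals, for some piece $[a',b']$ there is a point $z\in[\iota a',\iota b']$ within $M+2\delta$ of $p$. In particular $t(z)\le M+2\delta$.

* If the piece lies in one horoball, Lemma 1(a) bounds the distance from $p$ to $\{\iota a',\iota b'\}$.
* If $a',b'\in X_v$, Lemma 1(b) and (1) bound $d(p,\tau_X(a',b'))$. Proposition 5 then bounds $d(p,\lambda\cap X_v)$.

In either case $\iota(\lambda)$ comes within a bounded distance of $p$, and the claim follows.

In a hyperbolic space, the Gromov product $(a|b)_p$ differs by $O(\delta)$ from the distance between $p$ and $[a,b]$. So the claim says that, uniformly in $a,b\in X_v^h$,
$$(a|b)_p\to\infty\quad\Longrightarrow\quad(\iota a|\iota b)_p\to\infty .$$
Thus $\iota$ preserves sequences converging at infinity and their equivalence, which defines the boundary map. Passing to representative sequences gives the same implication when $a$ or $b$ is a boundary point. Hence the extension is continuous. ∎

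## 4. Proof of the relative Morse lemma

**Lemma 6.** *In a $\delta$-hyperbolic pair, consider a closed $L$-chain with $k$ steps. Suppose that a step $(x,y)$ lies in a horosphere $H$, and that no other step of length greater than $L$ lies in $H$. Then $d(x,y)$ is bounded in terms of $\delta,k,L$.*

*Proof.* Let $t_H$ equal the depth on the horoball over $H$, and $0$ elsewhere. This function is 1-Lipschitz. Join consecutive terms of the chain by geodesics in the cusped space, and let $z$ be the midpoint of $[x,y]$.

By Lemma 1(a), $z$ is within $2\delta$ of the vertical ray from $x$ or $y$. So $t_H(z)\ge\frac12d^h(x,y)-4\delta$. Every other side has length at most $L$ or stays within $2\delta$ of a different horoball, so $t_H\le L+2\delta$ on it. As $z$ is within $k\delta$ of one of these sides, $d^h(x,y)$ is bounded. Now use (1). ∎

**Proof of Lemma 3.** Let $m_0,\dots,m_k$ be the skeleton of any geodesic from $a$ to $b$ in $X_e^h$. Put $y_i=f(m_i)$. By (T4) and (T5), this is an $O(1)$-chain in $X_u$. It suffices to show that $\{y_i\}$ and $\tau_u(fa,fb)$ are at Hausdorff distance $O(1)$.

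*Step 1: every $q\in\tau_u(fa,fb)$ is near some $y_i$.* Let $R=\lfloor\min_i d_u(q,y_i)\rfloor$. Since $f$ is a quasi-isometric embedding, only $O(r+1)$ indices $i$ satisfy $d_u(q,y_i)<r+1$. By (3),
$$1=w_q(fa,fb)\le\sum_{r\ge R}O(r+1)\,\theta^r .$$
Hence $R=O(1)$.

*Step 2: every $y_i$ is near $\tau_u(fa,fb)$.* Take the skeleton of a geodesic from $fa$ to $fb$ in $X_u^h$. Using Step 1, match each of its terms with some $y_j$ at distance $O(1)$. Match the first term with $y_0$ and the last with $y_k$. Then some consecutive terms $q,q'$ are matched with $y_j,y_l$, where $j\le i\le l$. We show that $m_i$ is within $O(1)$ of $m_j$ or $m_l$. This puts $y_i$ within $O(1)$ of $q$ or $q'$, as required.

The points $y_j,y_l$ are $O(1)$ apart in $\widehat X_u$. By (T5), $m_j,m_l$ are $O(1)$ apart in $\widehat X_e$. Join them there by a path of length $O(1)$ that visits each cone point at most once. This gives a 1-chain $\zeta$ from $m_j$ to $m_l$ with $O(1)$ steps, whose *long* steps (those of length greater than 1) lie in distinct horospheres. By (T4), their images also lie in distinct horospheres.

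Close up $f(\zeta)$ by the chain $y_l,q',q,y_j$. The result is a closed $O(1)$-chain with $O(1)$ steps. Lemma 6 bounds the image of every long step of $\zeta$, except possibly one whose image lies in the same horosphere as $q$ and $q'$. Since $f$ is a quasi-isometric embedding, all steps of $\zeta$ but at most one have length $O(1)$. So every term of $\zeta$ is within $O(1)$ of $m_j$ or $m_l$.

Finally, $m_i\in\tau_e(m_j,m_l)$, so $w_{m_i}(m_j,m_l)=1$. Since $\zeta$ has $O(1)$ terms, (3) shows that one of them is within $O(1)$ of $m_i$. ∎
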